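\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\Book}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\mathbf C}
\newcommand{\gh}{\mathfrak g}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

\title{The optimal number of pages for critical Book-FK percolation with $q>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glue $N$ half-planes along a line, and consider critical FK percolation with
strong couplings on that line. Duminil-Copin, Garban and Tassion asked for the
least number of pages $N^*(q)$ which produces an infinite cluster. We prove
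their conjectures for all $q>1$: $N^*(q)=3$ for $1<q<2$, $N^*(4)=2$, and
$N^*(q)=1$ for $q>4$. For $1<q<2$ we also show that the ordered line acts on
each page as a wired boundary. The main tool is an exact sum rule for
rectangles with modified boundary weights. The value of $N^*(q)$ for $1<q<2$
also uses the recent convergence of FK interfaces to SLE.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{book} $\Book_N$ is made of $N$ copies $\HH^1,\dots,\HH^N$ of
$\HH=\Z\times\N$, its \emph{pages}, whose bottom lines are identified. The
common line is the \emph{spine} and is denoted by $\Z$. Duminil-Copin, Garban
and Tassion \cite{DGT} showed that, with enough pages, the spine is ordered at
the critical point of the square lattice. This paper is about the exact number
of pages that are needed.

\subsection{Potts model on the book.}
For an integer $q\ge2$, give a colouring $\sigma$ with $q$ colours the weight
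$\exp(\beta_c\sum_{xy}J_{xy}\mathbf 1[\sigma_x=\sigma_y])$. Here
$\beta_c=\log(1+\sqrt q)$, $J_{xy}=J$ on the spine and $J_{xy}=1$ elsewhere.
Let $N^*(q)$ be the least $N$ such that, for some $J<\infty$, the state with
monochromatic boundary conditions on $\Book_N$ has positive magnetization.
According to \cite[Theorem 2]{DGT}, $N^*(2)=3$, $N^*(3)=2$, and
$N^*(q)\in\{1,2\}$ for $q\ge4$. We find the missing values.

\begin{theorem}\label{thm:Potts}
$N^*(4)=2$, and $N^*(q)=1$ for every integer $q\ge5$.
\end{theorem}

\subsection{Fortuin--Kasteleyn percolation on the book.}
Let $q\ge1$ be real. On a finite graph with edge weights $v_e$ and boundary
conditions $\xi$, FK percolation gives a configuration $\omega$ a probability
proportional to $q^{k(\omega^\xi)}\prod_e v_e^{\omega_e}$, where
$k(\omega^\xi)$ counts the clusters after wiring according to $\xi$. The
critical weight is $\sqrt q$, which corresponds to $p_c=\sqrt q/(1+\sqrt q)$.
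For $G\subset\Book_N$, write $\PP^\xi_{G,\lambda}$ for the measure with weight
$\lambda/(1-\lambda)$ on the spine and $\sqrt q$ elsewhere. As usual, $\xi=0$
is free and $\xi=1$ is wired. Set
\[
N^*(q):=\min\{N\ge1:\ \PP^1_{\Book_N,\lambda}[0\lr\infty]>0
\text{ for some }\lambda<1\}.
\]
By the Edwards--Sokal coupling, with $\lambda=1-e^{-\beta_cJ}$, the two
definitions of $N^*(q)$ agree for integer $q$. Theorem~\ref{thm:Potts} is
therefore contained in our main result.

\begin{theorem}\label{thm:FK}
\leavevmode
\begin{itemize}
\item[a)] If $1<q<2$, then $\PP^0_{\Book_3,\lambda}[0\lr\infty]>0$ for
$\lambda$ close to $1$, and $N^*(q)=3$.
\item[b)] If $q=4$, then $\PP^1_{\HH,\lambda}[0\lr\infty]=0$ for every
$\lambda<1$, and $N^*(4)=2$.
\item[c)] If $q>4$, then $\PP^1_{\HH,\lambda}[0\lr\infty]>0$ for $\lambda$
close to $1$, and $N^*(q)=1$.
\end{itemize}
\end{theorem}

Together with the cases $2\le q<4$ of \cite[Theorem 5]{DGT}, this gives
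\[
N^*(q)=3\ \text{ on }(1,2],\qquad N^*(q)=2\ \text{ on }(2,4],\qquad
N^*(q)=1\ \text{ on }(4,\infty).
\]
(The lower bound at $q=2$ is deferred in \cite{DGT} to a companion paper. We
do not use it.) All three items were conjectured in \cite{DGT}. Let us compare
them with what was known.
\begin{itemize}
\item[a)] It is proved in \cite{DGT} that $3\le N^*(q)\le N_0$, for an
unspecified $N_0$. We prove the matching upper bound. Three pages suffice
because the half-plane one-arm exponent
\begin{equation}\label{eq:alpha}
\alpha=\alpha(q):=\tfrac2\pi\arcsin(\sqrt q/2)
\end{equation}
exceeds $\frac13$ when $q>1$. We take this exponent from the convergence of
interfaces to SLE, proved in the preprint \cite{OAI}. That result enters only
through Lemma~\ref{lem:arc}, where any exponent above $\frac13$ would do.
\item[b)] The bound $N^*(4)\le2$ is in \cite{DGT}. The lower bound was left
open because crossing estimates up to a free boundary are not available at
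$q=4$.
\item[c)] The bound $N^*(q)\le2$ follows from \cite{DGHMT}. The improvement is
a short Peierls argument.
\end{itemize}
We do not treat the marginal case $q=1$, where $3\alpha=1$, nor the optimal
number of pages when $\lambda=p_c$.

The obstacle in item a) is that $\alpha$ is the exponent of a dual arm issued
from a \emph{wired} line, whereas the spine is only partly connected. For
$q=2$, \cite{DGT} overcomes this with random currents, and predicts that an
ordered spine behaves as a wired line in general. Our second result confirms
this for $1<q<2$ and strong coupling. It is an FK counterpart of the
factorization in \cite[Theorem 3]{DGT}. Let $\phi^1_\HH:=\PP^1_{\HH,1}$ be the
half-plane measure with wired bottom line.

\begin{theorem}\label{thm:decouple}
Let $1<q<2$, $N\ge3$, $\xi\in\{0,1\}$, and let $\lambda$ be close enough to
$1$. For every $\delta>0$, as $n\to\infty$,
\[
\PP^\xi_{\Book_N,\lambda}[A_1\cap\dots\cap A_N]
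=\prod_{u=1}^N\phi^1_\HH[A_u]+o(1),
\]
uniformly over increasing events $A_u$ depending on the edges of
$[-n,n]\times[\delta n,n]$ in $\HH^u$.
\end{theorem}

\subsection{Ideas of the proof and earlier work.}
Two steps replace random currents. First, a weak \emph{homogeneous} magnetic
field on the boundary is asymptotically as strong as a wired boundary. This
follows from a sum rule in which the terms created by the field telescope.
Second, wiring a sparse random set of boundary points is at least as strong as
such a field. This follows from an exact monotonicity and a law of large
numbers. The same sum rule proves item b).

The sum rule is a contour integral of the parafermionic observable \cite{Smi}.
Its local relation with non-critical weights appears in \cite{BDS}, and a
boundary fugacity was inserted in such an identity for self-avoiding walks in
\cite{BBDDG}. The use of a many-sheeted domain at $q=4$ goes back to
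\cite{Dum,DST}. The block renormalization and the coupling in
Lemma~\ref{lem:anchor} are adapted from \cite{DGT}, to which we also refer for
the physics literature.

\subsection*{Organization of the paper.}
Section~\ref{sec:prelim} gathers preliminaries and states the key
Proposition~\ref{prop:wiring}. Section~\ref{sec:three} deduces
Theorems~\ref{thm:FK}a) and~\ref{thm:decouple} from it. Section~\ref{sec:sum}
contains the sum rule, and Section~\ref{sec:wiring} the proof of
Proposition~\ref{prop:wiring}. Section~\ref{sec:one} treats $q\ge4$.

\section{Preliminaries and the wiring proposition}\label{sec:prelim}

We use freely the FKG inequality, the spatial Markov property, the comparison
between boundary conditions and edge weights, and planar duality, which sends
the weight $v$ to $q/v$; see \cite{Gri}. Constants $c,C>0$ may depend on $q$
and $N$. Integer parts are omitted. On a planar graph $G$, $\phi^\xi_G$ is the
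measure with critical weights. Set $\Lambda_n:=[-n,n]\times[0,n]$, and let
$\partial\Lambda_n$ be the union of its left, top and right sides.

\subsection{Crossing estimates and the one-arm exponent.}
In this subsection $1\le q<4$. By \cite[Theorem 1.2]{DMT}, a quad of bounded
extremal distance is crossed with probability bounded from below, whatever the
boundary conditions. We refer to this as RSW.

Let $m\ge\frac32n$, and allow any weights $\ge\sqrt q$ on the bottom of
$\Lambda_m$. Conditioning on the outermost open arc around $\Lambda_n$ shows
that, for $A$ increasing and depending on $\Lambda_n$,
\begin{equation}\label{eq:mix}
\phi^{\partial\Lambda_m\text{ wired}}_{\Lambda_m}[A]
\le\Theta(m/n)\,\phi^0_{\Lambda_m}[A].
\end{equation}
Here and below, $\Theta$ is a bounded function tending to $1$ at infinity. It
depends only on $q$ and may change from line to line.

Let $\pi(r):=\phi^0_\HH[0\lr\partial\Lambda_r]$, where $\phi^0_\HH$ is the free
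half-plane measure. RSW and \eqref{eq:mix} give quasi-multiplicativity and the
following standard bound. If $y,z$ lie on a flat free boundary and
$|y-z|\le2R$, then
\begin{equation}\label{eq:two}
\phi[y\text{ and }z\text{ are both connected to distance }R]
\le C\pi(|y-z|)\pi(R).
\end{equation}
For $q<2$, the exponent is strictly below $\frac12$ \cite{DMT}: there is
$\nu<\frac12$ such that
\begin{equation}\label{eq:nu}
\pi(r)\le C\pi(R)\big(\tfrac R{r+1}\big)^{\nu},\qquad 0\le r\le 3R .
\end{equation}

For $\delta<1/\rho$, let $\mathrm{Arc}(n,\rho,\delta)$ be the event that some
open path in $([-n,n]\times[\delta n,n])\setminus\Lambda_{n/\rho}$ joins two
points of height $\delta n$ whose abscissae have opposite signs.

\begin{lemma}\label{lem:arc}
There is $C$ such that
$\limsup_n\phi^1_\HH[\mathrm{Arc}(n,\rho,\delta)^c]\le C\rho^{-\alpha}$ for
all $\rho\ge2$ and $\delta<1/\rho$.
\end{lemma}

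\begin{proof}
By comparison, we may use the measure on $\Lambda_n$ which is wired on the
bottom and free elsewhere. By \cite[Theorem 1.1(i)]{OAI}, its Dobrushin
interface, rescaled by $1/n$, converges in law for the uniform metric to
chordal SLE$_\kappa$ with $\kappa=4\pi/\arccos(-\sqrt q/2)$. This curve comes
within distance $r$ of the midpoint of the bottom side with probability at
most $Cr^{8/\kappa-1}$ \cite{AK}, and $8/\kappa-1=\alpha$.

Suppose that the interface stays at distance $3n/\rho$ from the origin. The
open edges bordering it then join the two bottom corners outside
$\Lambda_{n/\rho}$. This path cannot cross the vertical axis below height
$\delta n$, so one of its excursions above that height realizes the event.
\end{proof}

\subsection{Boundary fields.}
Let $Q$ be a rectangle with bottom side $I$, and let $t>0$. Join every vertex
of $I$ to a ghost vertex $\gh$ by an edge of weight $e^t-1$. Let $\psi_{Q,t}$
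be the resulting measure, with free boundary conditions. Summing over the ghost
edges shows that its marginal on $Q$ is proportional to $F_t\cdot\phi^0_Q$,
where
\begin{equation}\label{eq:F}
F_t:=\exp\sum_{\cC}g(t|\cC\cap I|),\qquad
g(s):=\log\frac{q-1+e^s}q-\frac sq,
\end{equation}
and $\cC$ runs over the clusters in $Q$. The function $g$ is convex,
$g(0)=0$, and for $s,s'\ge0$,
\begin{equation}\label{eq:g}
0\le g'(s)\le\min(s,1),\qquad 0\le g(s+s')-g(s)-g(s')\le\log q .
\end{equation}
In particular $F_t\ge1$, and $F_t$ is increasing in $\omega$.

\subsection{Blocks.}
Let $B^i_K$ be the part of the book with abscissa in $[(i-1)K,(i+1)K)$ and
height at most $K$, and let $B_K:=B_K^0$. Fix $\theta>\frac34$. A block is
\emph{good} if the configuration restricted to it has a cluster with at least
$2\theta K$ vertices on the spine, and \emph{bad} otherwise. This cluster is
unique and is denoted by $\bC(B_K^i)$. The clusters of two consecutive good
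blocks intersect, since each misses fewer than $K/2$ of the $K$ common spine
vertices. Put
\[
p(K,\theta):=\PP^0_{B_K,\lambda}[B_K\text{ is bad}].
\]
Until the end of Section~\ref{sec:wiring} we assume $\lambda\ge p_c$. All
estimates are uniform in $\lambda$ and $\theta$.

\begin{proposition}[Wiring]\label{prop:wiring}
Let $1<q<2$, $\delta,\eps>0$ and $L\ge2$. There is $M$ with the following
property. Suppose that
\begin{equation}\label{eq:hyp}
K\ge M,\qquad n\ge MK,\qquad \tfrac nK\,p(K,\theta)\le\tfrac1M .
\end{equation}
Then, for decreasing events $D_u$ depending on the edges of
$[-n,n]\times[\delta n,n]$ in $\HH^u$,
\[
\PP^0_{B_{2Ln},\lambda}[D_1\cap\dots\cap D_N]
\le\Theta(L)^N\prod_{u=1}^N\phi^1_\HH[D_u]+\eps .
\]
\end{proposition}

\section{Proof of Theorems \ref{thm:FK}a) and \ref{thm:decouple} given
Proposition \ref{prop:wiring}}\label{sec:three}

In this section $1<q<2$.

\subsection{Anchoring and bridging.}
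The first lemma does not use Proposition~\ref{prop:wiring}, and will also serve
in its proof.

\begin{lemma}[Anchoring]\label{lem:anchor}
Let $K\ge8$, let $r$ be a multiple of $K$, and assume
$p(K,\theta)\le\frac12$. Fix a page $u$. With
$\PP^0_{B_r,\lambda}$-probability at least $c$, there are a good block
$B^i_K\subset B_r$ and an open path in $B_r\cap\HH^u$ from
$\bC(B_K^i)\cap\Z$ to height $r$.
\end{lemma}

\begin{proof}
Sample $\omega\sim\PP^0_{B_r,\lambda}$ and
$\omega'\sim\phi^0_{B_r\cap\HH^u}$ edge by edge from the same independent
uniform variables, starting with the edges of $\HH^u$. Then
$\omega'\le\omega$, and both are increasing functions of these variables.

Let $\mathcal D$ be the set of spine vertices which, in $\omega$, belong to
$\bC(B_K^i)$ for some good $B_K^i\subset B_r$. Tiling the spine by $r/K$ blocks
gives $\EE|\mathcal D|\ge\frac34r$. Let $\mathcal S$ be the set of spine
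vertices $y$ with $|y|\le\frac78r$ that are connected to height $r$ in
$\omega'$. By RSW, each such $y$ is in $\mathcal S$ with probability at least
$c\pi(r)$. The Harris inequality gives
$\EE|\mathcal S\cap\mathcal D|\ge cr\pi(r)$. By \eqref{eq:two} and
\eqref{eq:nu}, $\EE|\mathcal S|^2\le C(r\pi(r))^2$. By Cauchy--Schwarz,
$\mathcal S\cap\mathcal D\ne\emptyset$ with probability at least $c$.
\end{proof}

Say that $B_K$ is \emph{bridged in} $G$ if there are good blocks
$B_K^i,B_K^j\subset G$, with $i\le-3$ and $j\ge3$, whose clusters $\bC$ are
joined by an open path in $G\setminus B_K$. This event is increasing and does
not depend on the edges of $B_K$.

\begin{lemma}[Bridging]\label{lem:bridge}
Let $N=3$ and $1<\alpha'<3\alpha$. There is $M$ such that, if $K\ge M$ and
$d\,p(K,\theta)\le1/M$, then
\[
\PP^0_{B_{dK},\lambda}[B_K\text{ is not bridged in }B_{dK}]
\le(4M/d)^{\alpha'}.
\]
\end{lemma}

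\begin{proof}
Let $H_n$ be the event that $B_K$ is bridged in $B_{2n}\setminus B_{n/2\rho}$.
We claim that $\rho$ and $M$ can be chosen so that \eqref{eq:hyp} implies
\begin{equation}\label{eq:scale}
\PP^0_{B_{4n},\lambda}[H_n^c]\le(10\rho)^{-\alpha'}.
\end{equation}
To deduce the lemma, set $n_j:=MK(10\rho)^j$. The event $H_{n_j}$ does not
depend on the edges of $B_{4n_{j-1}}$. Apply \eqref{eq:scale} successively,
from the outside in, to all $j\ge0$ with $4n_j\le dK$. There are at least
$\log(d/4M)/\log(10\rho)$ such $j$, which gives the stated bound.

We now prove \eqref{eq:scale}. Let $\delta<1/(100\rho)$, and take $M$ so large
that $K\le\delta n/2$. By Proposition~\ref{prop:wiring} with $L=2$ and
Lemma~\ref{lem:arc}, the probability that $\mathrm{Arc}(n,\rho,\delta)$ fails
in all three pages is at most $C_1\rho^{-3\alpha}+\eps$ when $M$ is large. The
constant $C_1$ does not depend on $\rho$ or $\delta$.

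Suppose that the event occurs in page $u$, and condition on the outermost path
$\Gamma$ realizing it. This reveals only edges on or outside the Jordan curve
formed by $\Gamma$, the two vertical segments below its endpoints, and the
piece of spine between them. No edge below height $\delta n$ is revealed. Let
$z$ be the abscissa of the left endpoint of $\Gamma$.

Let $r$ be a multiple of $K$ with $3\delta n\le r\le n/(20\rho)$. Choose a
translate of $B_r$ by a multiple of $K$, with abscissae in $[z+r,z+4r]$. Let
$\mathcal R$ be the union of this box and of the following subset of $\HH^u$:
\[
\big([z-2r,z+4r]\times[0,r]\big)\setminus\big((z-r,z+r)\times[0,r/2)\big).
\]
By Lemma~\ref{lem:anchor}, RSW and FKG, the following has probability at least
$c$ under $\PP^0_{\mathcal R,\lambda}$: the cluster $\bC$ of a good $K$-block
of the box is joined, in $\mathcal R\cap\HH^u$, to the spine on the left of
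$z$. Such a path must hit $\Gamma$, because $\mathcal R$ avoids the two
vertical segments.

Remove from $\mathcal R$ the edges of $\HH^u$ lying on $\Gamma$ or outside the
Jordan curve, and call the remainder $\mathcal U$. It is unexplored, it
contains the $K$-blocks of the box, and it shares only vertices of $\Gamma$
with the rest of $\mathcal R$. Since $\Gamma$ is open, the law on $\mathcal U$
given all other edges dominates the restriction of
$\PP^0_{\mathcal R,\lambda}$. So, with conditional probability at least $c$,
the cluster of a good block is joined to $\Gamma$ in $\mathcal U$.

The sets $\mathcal R$ for $r=r_0,10r_0,100r_0,\dots$ are disjoint and lie in
$B_{2n}\setminus B_{n/2\rho}$. Using them, and doing the same at the right
endpoint, we obtain
\[
\PP^0_{B_{4n},\lambda}[H_n^c]\le C_1\rho^{-3\alpha}+\eps+C(\rho\delta)^c .
\]
Choosing first $\rho$, then $\delta$ and $\eps$, and finally $M$ gives
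\eqref{eq:scale}.
\end{proof}

\subsection{Renormalization.}
Since $q>1$, \eqref{eq:alpha} gives $3\alpha>1$. Fix $\alpha'\in(1,3\alpha)$
and $M$ as in Lemma~\ref{lem:bridge}. Choose $d_0\ge2$ with
$2\sum_{d\ge d_0}(4M/d)^{\alpha'}\le\frac14$.

\begin{lemma}\label{lem:RG}
Let $N=3$, $K\ge M$, and write $p=p(K,\theta)$. If $\ell p\le1/M$ and
$\theta-d_0/\ell>\frac34$, then
\[
p(\ell K,\theta-d_0/\ell)\le\tfrac14p+2\ell^2p^2 .
\]
\end{lemma}

\begin{proof}
Consider the blocks $B_K^i\subset B_{\ell K}$, that is, $|i|<\ell$. Two
disjoint ones are bad with probability at most $2\ell^2p^2$. If this does not
happen, either all are good, or there is a bad block $B_K^i$ such that all
blocks except $B_K^i$ and $B_K^{i+1}$ are good. In the latter case the good
blocks on each side carry a single cluster.

The spine of $B_{\ell K}$ is tiled by $\ell$ of the blocks. One cluster
contains the clusters $\bC$ of at least $\ell-d_0$ of these tiles in each of
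the following cases: all blocks are good; $|i|>\ell-d_0$; or $B_K^i$ is bridged
in the translate of $B_{(\ell-|i|)K}$ centred at $iK$. The block $B_{\ell K}$
is then good with parameter $\theta-d_0/\ell$.

Being bridged does not depend on the edges of $B_K^i$. Hence $B_K^i$ is bad and
not bridged with probability at most $p\,(4M/(\ell-|i|))^{\alpha'}$. Sum over
$|i|\le\ell-d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FK}a)]
Put $\ell_k=(k+k_0)^2$, $K_0=M$, $K_{k+1}=\ell_kK_k$, $\theta_0=\frac9{10}$ and
$\theta_{k+1}=\theta_k-d_0/\ell_k$. Take $k_0$ so large that
$\theta_k>\frac34$ for all $k$. Let $u_k:=p(K_k,\theta_k)$. As $\lambda\to1$ we
have $u_0\to0$. So for $\lambda$ close to $1$, Lemma~\ref{lem:RG} gives by
induction
\begin{equation}\label{eq:uk}
u_k\le2^{-k}u_0\le\tfrac12 .
\end{equation}
Under $\PP^0_{\Book_3,\lambda}$, the expected number of spine vertices of
$B_{K_k}$ in clusters of size at least $K_k$ is thus at least $\frac34K_k$. By
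translation invariance, the cluster of $0$ has size at least $K_k$ with
probability at least $\frac38$, for every $k$. So it is infinite with
probability at least $\frac38$. The bound $N^*(q)\ge3$ is
\cite[Theorem 5b)]{DGT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decouple}]
The upper bound holds because $\PP^1_{\Book_N,1}$ is a product of copies of
$\phi^1_\HH$. For the lower bound, FKG reduces the problem to a single event
$A_u$. Adding pages preserves \eqref{eq:uk}. Given $n$, choose $k$ with
$K_{k+1}\le n<K_{k+2}$. Then $n/K_k\to\infty$ and $u_kn/K_k\to0$ as
$n\to\infty$. Apply Proposition~\ref{prop:wiring} to $A_u^c$ with $K=K_k$. Then
let $\eps\to0$ and $L\to\infty$.
\end{proof}

\section{A sum rule with modified boundary weights}\label{sec:sum}

\subsection{The sum rule.}
Let $R=[0,a]\times[0,b]$. Let $S$ be either its left side, or the union of its
left and top sides. Write $\phi^S_{R,x}$ for the measure in which the edges of
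$S$ are open, the bottom edges have weight $x\sqrt q$, the other edges are
critical, and no further vertices are wired. For an edge $e$ of the left side,
let $E_e$ be the event that the face of $R$ adjacent to $e$ is dual-connected
to the outer face.

\begin{proposition}\label{prop:sum}
For $1\le q\le4$ and $x\ge1$,
\[
\sum_{y\in\mathrm{right\ side}}(\phi^S_{R,x}-\phi^S_{R,1})[y\lr S]
+\sum_{e\subset\mathrm{left\ side}}(\phi^S_{R,1}-\phi^S_{R,x})[E_e]\le x-1 ,
\]
and every term on the left is nonnegative.
\end{proposition}

\begin{proof}
Write $\phi=\phi^S_{R,x}$ and $v_e=x_e\sqrt q$. By Euler's formula, the weight
of $\omega$ is proportional to
$\sqrt q^{\,\#\text{loops}}\prod_ex_e^{\omega_e}$, where the loops separate the
primal and dual clusters. Attach closed half-edges to the boundary vertices so
that all degrees equal four.

Let $\gamma$ be the loop bounding the cluster of $(0,0)$ from the outside, run
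counterclockwise from the south-west of $(0,0)$. It makes a quarter-turn to the
left at each closed edge or half-edge that it meets. It makes a quarter-turn to
the right along each open edge that it follows. The \emph{label} of a turn is
the direction of $\gamma$ in the middle of that turn, in units of $\pi/2$,
followed continuously. The first turn has label $0$.

Let $s:\Z\to\mathbb R$ satisfy $s(j+1)+s(j-1)=\sqrt q\,s(j)$. Give a turn of
label $j$ the value $s(j)$ if it is a left turn, and $-s(j)$ otherwise. Choose
$\Psi$ with $\Psi(j+\frac12)-\Psi(j-\frac12)=s(j)$. The value of a turn is then
the increment of $\Psi(\text{direction})$. So the sum of all values is the
constant $\Psi(\frac72)-\Psi(-\frac12)$.

\emph{Local relation.} Let $e$ be an edge not in $S$, and let $X_e$ be the sum
of the values of the turns at $e$. Flipping $e$ exchanges the configurations in
which $\gamma$ turns once at $e$ with those in which it turns twice. The latter
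have one loop fewer. The parts of $\gamma$ before and after its visits to $e$
are unchanged, and so is its total winding. Hence, if the single turn has label
$j_e$, the two turns that replace it have the opposite orientation and labels
$j_e-1$ and $j_e+1$. Their values add up to $-\sqrt q$ times the value of the
single turn. Comparing the two weights gives
\begin{equation}\label{eq:local}
\phi[X_e]=(1-x_e)\,
\phi\big[x_e^{-\omega_e}s(j_e)\mathbf 1\{\gamma\text{ turns once at }e\}\big].
\end{equation}

\emph{Boundary terms.} Take $s(0)=0$ and $s(1)=1$, so that $s(-1)=-1$ and
$s(2)=\sqrt q$. Critical edges contribute nothing, by \eqref{eq:local}. The
winding of a simple curve between two boundary points of $R$ is deterministic.
This determines the remaining labels.
\begin{itemize}
\item A half-edge at $y$ is visited if and only if $y\lr S$. The label is
$0,1,2,3$ on the bottom, right, top and left sides respectively. The left side
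contributes a constant.
\item The outer side of $S$ contributes a constant. The inner side of a left
edge $e$ is visited exactly on $E_e$, by a right turn of label $1$. If the top
belongs to $S$, the inner sides of its edges have label $0$.
\item Let $e$ be a bottom edge, with left endpoint $y$ and right endpoint $y'$.
If $e$ is open and $\gamma$ turns once at $e$, that turn is below $e$ and has
label $0$. If $e$ is closed, $\gamma$ turns once at $e$ when exactly one
endpoint is connected to $S$. The label is $1$ if this endpoint is $y$, and
$-1$ if it is $y'$. So
\[
\phi[X_e]=(1-x)\big(\phi[y\lr S]-\phi[y'\lr S]\big).
\]
\end{itemize}
The contributions of the bottom edges telescope. Therefore
\[
\sum_{y\in\mathrm{right}}\phi[y\lr S]
+\sqrt q\sum_{y\in\mathrm{top}}\phi[y\lr S]-\sum_{e}\phi[E_e]
-(x-1)\,\phi[(a,0)\not\lr S]
\]
does not depend on $x$. Subtract its value at $x=1$, and use that
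$\phi^S_{R,x}$ is stochastically increasing in $x$.
\end{proof}

\subsection{A weak field acts as a wired boundary.}

\begin{proposition}\label{prop:field}
Let $1\le q<4$, $\delta>0$ and $L\ge2$. Let $n$ be large, $m=Ln$, and
$Q=\Lambda_m+(0,h)$ with $1\le h\le\delta n/2$. For $0<t\le\log(1+\sqrt q)$ and
every decreasing event $D$ depending on the edges of
$[-n,n]\times[\delta n,n]$,
\[
\psi_{Q,t}[D]\le\Theta(L)\Big(1+\frac{C(\delta,L)}{t\,m\pi(m)}\Big)
\phi^1_\HH[D].
\]
\end{proposition}

\begin{proof}
The dual of $\psi_{Q,t}$ lives on a rectangle $R$ with bottom side at height
$h-\frac12$. It is wired on the other three sides, and its bottom edges have
weight $x\sqrt q$ with $x=\sqrt q/(e^t-1)\in[1,\sqrt q/t]$. The event $D$
becomes an increasing event $A$.

Let $R'$ be the bottom part of $R$ of height $\delta n/4$, so that $A$ does not
depend on $R'$. Let $F:=x^{\#\text{open bottom edges}}$. Let $S$ be the left
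side of $R$ or of $R'$, as the case may be, and let $S'$ be the union of the
left and top sides of $R'$. Put
\[
\Phi:=\phi^S_{R',1}[F],\qquad \Phi':=\phi^{S'}_{R',1}[F].
\]

Let $y$ be on the right side of $R'$. On $\{y\lr S\}$, condition on the highest
open path from the top-left corner to $y$. Every bottom edge is on or below
this path, and the law below it dominates the restriction of
$\phi^{S'}_{R',1}$. Hence $\phi^S_{R',1}[F\mid y\lr S]\ge\Phi'$, that is,
\[
\phi^S_{R',x}[y\lr S]\ge\frac{\Phi'}\Phi\,\phi^S_{R',1}[y\lr S].
\]
By RSW, the sum over $y$ of $\phi^S_{R',1}[y\lr S]$ is at least
$c(\delta,L)m\pi(m)$. Proposition~\ref{prop:sum}, applied in $R'$, gives
\[
\frac{\Phi'}\Phi\le1+\frac{C(\delta,L)}{t\,m\pi(m)} .
\]

Under $\phi^S_{R,1}$, the conditional expectation of $F$ given the edges
outside $R'$ lies between $\Phi$ and $\Phi'$. Thus
$\phi^S_{R,x}[A]\le(\Phi'/\Phi)\phi^S_{R,1}[A]$. Using \eqref{eq:mix} twice,
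\[
\psi_{Q,t}[D]\le\Theta(L)\,\phi^S_{R,x}[A]
\le\Theta(L)^2\,\frac{\Phi'}\Phi\,\phi^0_{R,1}[A].
\]
By duality and comparison, $\phi^0_{R,1}[A]$ is at most the probability of $D$
in the half-plane wired at height $h-1\ge0$. This is at most $\phi^1_\HH[D]$.
\end{proof}

\section{Proof of Proposition \ref{prop:wiring}}\label{sec:wiring}

In this section $1<q<2$. Let $Q$ be a translate of $\Lambda_m$, with bottom
side $I$, and let $\phi=\phi^0_Q$. For $T>0$ set
\[
t:=\frac T{m\pi(m)} .
\]
Since $\phi[y\lr z]\le C\pi(|y-z|)^2$, \eqref{eq:nu} gives, for every
$J\subset I$,
\begin{equation}\label{eq:pairs}
t^2\sum_{y,z\in J}\phi[y\lr z]\le CT^2(|J|/m)^{2-2\nu}.
\end{equation}

\subsection{A moment bound.}
The proof of the next lemma is a nearest-neighbour estimate of the kind used
for Coulomb gases; see for instance \cite{JSW}.

\begin{lemma}\label{lem:moment}
$\phi[F_t^2]\le C(T)$, uniformly in $m$.
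\end{lemma}

\begin{proof}
Give the clusters independent signs $\zeta$, equal to $1-\frac1q$ with
probability $\frac1q$ and to $-\frac1q$ otherwise. Let $\zeta_y$ be the sign of
the cluster of $y$. We have $\EE e^{s\zeta}=e^{g(s)}$ and $2g(s)\le g(2s)$, so
$\phi[F_t^2]\le\EE\exp(2t\sum_{y\in I}\zeta_y)$.

The signs are centred and bounded by $1$. So
$|\EE[\zeta_{y_1}\cdots\zeta_{y_k}]|$ is at most the probability that each
$y_i$ is connected to some $y_j$ with $j\ne i$. By \eqref{eq:mix} in disjoint
boxes, this is at most $\prod_iC\pi(r_i)$, where
$r_i=\min_{j\ne i}|y_i-y_j|$. By \eqref{eq:nu} and comparison of the sum with
an integral, the term of order $k\ge2$ in the exponential series is at most
\[
(CT)^k\int_{0<y_1<\dots<y_k<1}\ \prod_{i=1}^kr_i^{-\nu}\,dy .
\]
Let $s_i=y_{i+1}-y_i$. Bound $r_i^{-\nu}$ by $s_{i-1}^{-\nu}+s_i^{-\nu}$, with
a single term for $i\in\{1,k\}$, and expand. This gives at most $2^k$ Dirichlet
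integrals of products $\prod_is_i^{-\nu a_i}$, with $a_i\le2$ and
$\sum a_i=k$. As $2\nu<1$, each is at most $C^k(k!)^{\nu-1}$. The series
converges.
\end{proof}

\subsection{From a random wired set to a field.}
For $W\subset I$, let $\phi^W$ be the measure on $Q$ with $W$ wired. We
consider a random subset $W$ of a deterministic set $I'\subset I$ such that,
for $y,z\in I'$,
\begin{itemize}
\item[(W1)] $\PP[y\in W]\ge\pi(K)/A_0$;
\item[(W2)] $\PP[y,z\in W]\le A_0\pi(|y-z|)\pi(K)$ if $|y-z|\le2K$;
\item[(W3)] $\{y\in W\}$ and $\{z\in W\}$ are independent if $|y-z|>2K$.
\end{itemize}

\begin{lemma}\label{lem:sparse}
For all $T,\eps>0$ there is $\beta>0$ with the following property. Suppose that
$|I\setminus I'|\le\beta m$, and that $m/K$ is large enough in terms of
$T,\eps,A_0$. Then, with probability at least $1-\eps$,
\[
\phi^W[D]\le\psi_{Q,t}[D]+\eps\qquad\text{for every decreasing event $D$ on }Q.
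\]
\end{lemma}

\begin{proof}
Let $\sigma=\frac14\log q$. Partition $I$ into intervals $J$ with lengths
between $\eta m$ and $2\eta m$, where $\eta$ is small and chosen below. Define
two measures on $I$ by
\[
b(\{y\})=t,\qquad w(\{y\})=t\,\mathbf 1[y\in W]/\PP[y\in W],
\]
with $w=0$ outside $I'$. For a cluster $\cC$, put
$a(\cC):=\sum_J\min(w(\cC\cap J),\sigma)$. Call $\cC$ \emph{long} if it meets
at least three intervals, and \emph{$W$-long} if $\cC\cap W$ does. Set
\[
\widetilde F:=\exp\sum_{\cC\ W\text{-long}}g(a(\cC)).
\]

\emph{Step 1: an exact comparison.} The measure $\phi^W$ is proportional to
$G\cdot\phi$, where $G=q^{-\#\{\cC:\,\cC\cap W\ne\emptyset\}}$. Opening an edge
changes neither $G$ nor $\widetilde F$, unless it merges two clusters that both
meet $W$. In that case $G$ is multiplied by $q$.

We check that $\log\widetilde F$ then increases by at most $\log q$. The set
function $a$ is subadditive, and $a(\cC)\le2\sigma$ if $\cC$ is not $W$-long.
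By \eqref{eq:g}, the increase is at most $\log q$, $2\sigma$ or $4\sigma$,
according as two, one or none of the two clusters is $W$-long.

So $G/\widetilde F$ is increasing. For a constant $M_0\ge1$, the function
$G/(\widetilde F\wedge M_0)=\max(G/\widetilde F,G/M_0)$ is increasing too. The
FKG inequality for $\phi^W$ gives, for decreasing $D$,
\begin{equation}\label{eq:tilt}
\phi^W[D]\le
\frac{\phi[\mathbf 1_D\,(\widetilde F\wedge M_0)]}{\phi[\widetilde F\wedge M_0]}
\le\psi_{Q,t}[D]+2\,\phi\big[|\widetilde F\wedge M_0-F_t|\big].
\end{equation}
The second inequality uses \eqref{eq:F} and $F_t,\widetilde F\ge1$.

\emph{Step 2: a law of large numbers.} Let $\omega\sim\phi$ be independent of
$W$, and set
\[
Y=\sum_\cC b(\cC)^2,\qquad U=\sum_{\cC,J}b(\cC\cap J)^2,\qquad
V=\sum_{\cC\text{ long}}\sum_J\big(w(\cC\cap J)-b(\cC\cap J)\big)^2 .
\]
By \eqref{eq:pairs}, $\EE Y\le CT^2$ and $\EE U\le CT^2\eta^{1-2\nu}$.

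To bound $\EE V$, condition on $\omega$ and separate bias and variance. The
bias comes from $I\setminus I'$, and contributes at most $CT^2\beta^{2-2\nu}$
by \eqref{eq:pairs}. By (W3), only pairs with $|y-z|\le2K$ enter the variance.
Two such points lie in the same long cluster with probability at most
$C\pi(|y-z|)\pi(\eta m)$, by \eqref{eq:two}. By (W1), (W2) and \eqref{eq:nu},
the variance contributes at most
\[
CA_0^3\,t^2m\,\pi(\eta m)\sum_{r\le2K}\frac{\pi(r)^2}{\pi(K)}
\le CA_0^3T^2\eta^{-\nu}(K/m)^{1-\nu}.
\]

Suppose that $U,V\le\sigma^2/4$. Then $w(\cC\cap J)\le\sigma$ for every long
cluster, so $a(\cC)=w(\cC)$. We use $g(s)\le s^2/2$ and $g'(s)\le s$.
\begin{itemize}
\item The clusters that are not long contribute at most $U$ to $\log F_t$.
\item The sum of $g(w(\cC))$ over long clusters that are not $W$-long is at
most $2U+2V$.
\item There are at most $3/\eta$ intervals. By Cauchy--Schwarz, the sum of
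$|g(w(\cC))-g(b(\cC))|$ over long clusters is at most
$\sqrt{3VY/\eta}+3V/\eta$.
\end{itemize}
Consequently
\begin{equation}\label{eq:LLN}
|\log\widetilde F-\log F_t|\le3U+2V+\sqrt{3VY/\eta}+3V/\eta .
\end{equation}

\emph{Step 3: choice of the parameters.} By Lemma~\ref{lem:moment},
\[
\EE|\widetilde F\wedge M_0-F_t|\le\frac{C(T)}{M_0}
+M_0\,\EE\big[1\wedge|\log\widetilde F-\log F_t|\big].
\]
Choose $M_0$ large, then $\eta$ small, then $\beta$ small, and finally $m/K$
large. By Step 2 and \eqref{eq:LLN}, the right side is then at most
$\eps^2/2$. Markov's inequality and \eqref{eq:tilt} conclude the proof.
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Proposition~\ref{prop:wiring}]
Let $m=Ln$, and let $Q^u$ be the copy of $Q=\Lambda_m+(0,K+1)$ in page $u$. Fix
a small $\eps'>0$. By Proposition~\ref{prop:field}, we can choose $T$ so that,
for $M$ large,
\begin{equation}\label{eq:T}
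\psi_{Q,t}[D_u]\le\Theta(L)\phi^1_\HH[D_u]+\eps' .
\end{equation}
Here $t\to0$ as $m\to\infty$, by \eqref{eq:nu}. Let $\beta$ be given by
Lemma~\ref{lem:sparse} for $T$ and $\eps'$. Let $I'$ be the set of points of
$I$ whose abscissa is at distance at least $\beta K/10$ from the odd multiples
of $K$. For $M$ large, $|I\setminus I'|\le\beta m$.

Each $(y,K+1)\in I'$ lies above a unique block $B^i_K$ with $i$ even. Put it in
$W^u$ if this block is good, the vertex $(y,K)$ of page $u$ belongs to
$\bC(B_K^i)$, and the vertical edge above that vertex is open. The set $W^u$ is
an increasing function of the configuration.

Suppose first that the even blocks, together with the vertical edges above
them, are sampled independently with free boundary conditions. Then (W3) holds.
Near the points considered, the top of a block is a flat free boundary, so (W2)
follows from \eqref{eq:two}. For (W1), use Lemma~\ref{lem:anchor} with $r=K$.
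By RSW, with probability at least $c(\beta)\pi(K)$ the vertex $(y,K)$ is joined
to a left-right crossing of $B_K^i\cap\HH^u$. This crossing meets the path
given by that lemma, and FKG yields (W1). So Lemma~\ref{lem:sparse} applies,
with $A_0=A_0(\beta)$, once $M$ is large. With probability at least $1-\eps'$,
\begin{equation}\label{eq:quenched}
\phi^{W^u}[D_u]\le\psi_{Q,t}[D_u]+\eps' .
\end{equation}
This event is increasing, so it has probability at least $1-\eps'$ under
$\PP^0_{B_{2m},\lambda}$ as well.

Now condition on all edges with an endpoint at height at most $K$. By
\eqref{eq:hyp}, all blocks $B_K^i$ with $|i|\le m/K+1$ are good, except with
probability $3L/M$. When they are, the points of $W^u$ are connected to each
other through the edges on which we conditioned. The conditional law on
$Q^1\cup\dots\cup Q^N$ then dominates $\bigotimes_u\phi^{W^u}$. With
\eqref{eq:T} and \eqref{eq:quenched},
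\[
\PP^0_{B_{2m},\lambda}\Big[\bigcap_uD_u\Big]
\le\prod_u\big(\Theta(L)\phi^1_\HH[D_u]+2\eps'\big)+N\eps'+\frac{3L}M .
\]
Take $\eps'$ small and $M$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:FK} for $q\ge4$}\label{sec:one}

The dual of $\PP^1_{\HH,\lambda}$ is the half-plane measure $\psi_{\HH,t}$ with
boundary field $t$ and free boundary conditions at infinity, where
$e^t-1=q(1-\lambda)/\lambda$. The ghost is the face below the spine, and the
ghost edges are dual to the edges of the spine. Below, connections are meant in
this dual model, and paths do not pass through $\gh$.

\subsection{The case $q=4$.}
We may only use crossing estimates with boundary conditions at macroscopic
distance \cite{DST}. By comparison, they also provide open crossings up to a
wired boundary, and dual crossings up to a free one. Let $\bar\pi(n)$ be the
probability that $0\lr\partial\Lambda_n$ for the measure on $\Lambda_n$ which
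is wired on $\partial\Lambda_n$ and free on the bottom.

\begin{lemma}\label{lem:pibar}
For $q=4$ and $n\ge1$, $\bar\pi(n)\ge1/(8n+2)$.
\end{lemma}

\begin{proof}
Take $k$ copies of $[0,2n]^2$, and glue the left side of each to the bottom
side of the next. In this planar graph all inner faces have four sides. The
common corner $o$ has degree $k+1$ and lies on the outer face. Attach
$4-\deg y$ closed half-edges to each vertex $y\ne o$. Under the free measure
$\phi$, let $\gamma$ be the outer boundary of the cluster of $o$.

Suppose that the part of the graph enclosed by $\gamma$ has $V$ vertices, $E$
edges and $F$ inner faces. Then $\gamma$ makes $4(V-1)+k+1-2E$ left turns and
$2E-4F$ right turns. Since $V-E+F=1$, the difference is $k+1$. As $\sqrt q=2$,
the relation \eqref{eq:local} applies with $s\equiv1$, and labels play no role.
It shows that only the half-edges contribute in expectation:
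\[
\sum_{y\ne o}(4-\deg y)\,\phi[o\lr y]=k+1 .
\]
The two unglued sides through $o$ contribute at most $8n$. There are at most
$(4n+1)k$ other boundary vertices $y$. For each, the $n$-neighbourhood of $y$
embeds in $\Lambda_n$ with $y$ at the origin, so $\phi[o\lr y]\le\bar\pi(n)$.
Thus $k+1\le8n+(8n+2)k\bar\pi(n)$. Let $k\to\infty$.
\end{proof}

Let $\psi^+_t$ be the measure on the quadrant $\N^2$ with field $t$ on the
bottom, defined as the increasing limit of the measures $\psi_{Q,t}$. Let
$t_c=\log3$. For $t=t_c$, the ghost acts as a wired line at height $-1$.

\begin{lemma}\label{lem:quadrant}
For $0<t\le t_c$,
$\ \limsup_n\psi^+_t\big[[0,n]\times[9n,12n]\lr\gh\big]>0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:sum} with $S$ equal to the union of the left and
top sides, and $x=2/(e^t-1)$. In the dual model, the events $E_e$ are the
events $\{(0,j)\lr\gh\}$, with the right side also joined to the ghost. Let
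$a\to\infty$; by finite energy, the right side becomes irrelevant. Then let
$b\to\infty$. By Fatou's lemma,
\begin{equation}\label{eq:deficit}
\sum_{j\ge0}(\psi^+_{t_c}-\psi^+_t)[(0,j)\lr\gh]\le x-1 .
\end{equation}

By Lemma~\ref{lem:pibar}, there are infinitely many $n$ with
$\bar\pi(n)\le100\,\bar\pi(8n)$. Fix such an $n$, and let $y=(0,j)$ with
$10n\le j\le11n$. We claim that
\begin{equation}\label{eq:lower}
\psi^+_{t_c}[y\lr\gh]\ge c\,\bar\pi(n).
\end{equation}

Put $\Lambda_r(y)=[0,r]\times[j-r,j+r]$. Let $\bar\phi$ be the measure on
$\Lambda_{8n}(y)$ which is free on the left side and wired on the other three.
Let $A$ be the event that $y$ is connected to abscissa $\eps n$ inside
$\Lambda_{4n}(y)$.

Suppose that $y$ is connected to the wired boundary and $A$ fails. Then $y$ is
connected to distance $n$, and one of the two rectangles of width $\eps n$
along the free side, at distance between $2n$ and $4n$ from $y$, is crossed
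lengthwise. Dual crossings issued from the free side bound the conditional
probability of such a crossing by $e^{-c/\eps}$. So, for a small constant
$\eps$,
\[
\bar\phi[A]\ge\bar\pi(8n)-2e^{-c/\eps}\bar\pi(n)\ge\tfrac1{200}\bar\pi(n).
\]
Given $A$, a dual arc separates $\Lambda_{4n}(y)$ from the wired boundary with
probability at least $c$. Conditioning on the outermost such arc gives
$c\,\bar\phi[A]\le\phi^0_{\Lambda_{8n}(y)}[A]\le\psi^+_{t_c}[A]$.

Under $\psi_{t_c}^+$, an open path in $[\eps n/2,\eps n]\times[0,15n]$ joins
height $15n$ to the ghost with probability at least $c$. On $A$, it meets the
cluster of $y$. So FKG gives \eqref{eq:lower}.

Let $h_n$ be the probability in the statement. Conditioning on the edges
outside $\Lambda_n(y)$ gives $\psi_t^+[y\lr\gh]\le h_n\bar\pi(n)$. The terms of
\eqref{eq:deficit} with $10n\le j\le11n$ therefore add up to at least
$n\bar\pi(n)(c-h_n)$. This partial sum tends to $0$, while
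$n\bar\pi(n)\ge\frac1{10}$. Hence $\limsup h_n\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FK}b)]
By monotonicity we may take $p_c\le\lambda<1$, so that $0<t\le t_c$. Fix $r$.
The measure $\psi_{\HH,t}$ dominates a copy of $\psi_t^+$ in each of the two
quadrants lying beyond the abscissae $r$ and $-r$.

Take $n\ge r$ along the subsequence of Lemma~\ref{lem:quadrant}. With
probability at least $c$, independent of $r$, each quadrant contains a path
from an open ghost edge to $[-2n,2n]\times[9n,12n]$. With probability at least
$c$, an open circuit surrounds this rectangle in $[-3n,3n]\times[8n,13n]$. By
FKG all three events occur together with probability at least $c'>0$.

They produce a dual circuit through the ghost which separates the segment
$[-r,r]$ of the spine from infinity. So, for every $r$, this segment meets an
infinite cluster with $\PP^1_{\HH,\lambda}$-probability at most $1-c'$. The
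measure $\PP^1_{\HH,\lambda}$ is ergodic under horizontal translations, so
$\PP^1_{\HH,\lambda}[0\lr\infty]=0$. Thus $N^*(4)\ge2$. The reverse inequality
is \cite[Theorem 5e)]{DGT}.
\end{proof}

\subsection{The case $q>4$.}

\begin{proof}[Proof of Theorem~\ref{thm:FK}c)]
By \cite{DGHMT}, there is $c_0>0$ such that, under $\phi^0_{\Z^2}$, the cluster
of the origin has radius at least $r$ with probability at most $e^{-c_0r}$.

Consider the primal model in $\Lambda_n$, wired on $\partial\Lambda_n$. Its
dual is $\psi_{Q,t}$ for a rectangle $Q$. Let $\cC_y$ be the cluster in $Q$ of
$y\in I$. By \eqref{eq:F} and the Markov property,
\[
\psi_{Q,t}[\cC_y=\cC]=\phi^0_Q[\cC_y=\cC]\;e^{g(t|\cC\cap I|)}\,
\frac{\phi^0_{Q\setminus\cC}[F_t]}{\phi_Q^0[F_t]}
\le e^{t|\cC\cap I|}\phi^0_Q[\cC_y=\cC].
\]
The inequality holds because $F_t$ is increasing and $0\le g(s)\le s$. A
cluster of radius $r$ has at most $2r+1$ points in $I$. For $t\le c_0/4$ we get
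\[
\psi_{Q,t}[y\lr z]\le Ce^{-c_0|y-z|/2},\qquad y,z\in I .
\]

If the origin is not connected to $\partial\Lambda_n$ in the primal model, a
dual circuit through $\gh$ surrounds it. There are then half-integers $y<0<z$
such that $y\lr z$ and the ghost edge at $y$ is open. Given all other edges,
this edge is open with probability at most $1-e^{-t}\le t$. So the origin is
disconnected from $\partial\Lambda_n$ with probability at most
\[
Ct\sum_{y<0<z}e^{-c_0(z-y)/2}\le C't,
\]
uniformly in $n$. This is less than $\frac12$ when $\lambda$ is close to $1$.
\end{proof}

\begin{thebibliography}{BBDDG}

\bibitem[AK]{AK} T.~Alberts and M.~Kozdron.
Intersection probabilities for a chordal SLE path and a semicircle.
\emph{Electron. Commun. Probab.} 13, 2008.

\bibitem[BBDDG]{BBDDG} N.~Beaton, M.~Bousquet-M\'elou, J.~de Gier,
H.~Duminil-Copin and A.~Guttmann.
The critical fugacity for surface adsorption of self-avoiding walks on the
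honeycomb lattice is $1+\sqrt2$. \emph{Comm. Math. Phys.} 326, 2014.

\bibitem[BDS]{BDS} V.~Beffara, H.~Duminil-Copin and S.~Smirnov.
On the critical parameters of the $q\ge4$ random-cluster model on isoradial
graphs. \emph{J. Phys. A} 48, 2015.

\bibitem[Dum]{Dum} H.~Duminil-Copin.
Divergence of the correlation length for critical planar FK percolation with
$1\le q\le4$ via parafermionic observables. \emph{J. Phys. A} 45, 2012.

\bibitem[DGHMT]{DGHMT} H.~Duminil-Copin, M.~Gagnebin, M.~Harel, I.~Manolescu
and V.~Tassion.
Discontinuity of the phase transition for the planar random-cluster and Potts
models with $q>4$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54, 2021.

\bibitem[DGT]{DGT} H.~Duminil-Copin, C.~Garban and V.~Tassion.
Long-range order for critical Book-Ising and Book-percolation.
arXiv:2011.04644.

\bibitem[DMT]{DMT} H.~Duminil-Copin, I.~Manolescu and V.~Tassion.
Planar random-cluster model: fractal properties of the critical phase.
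\emph{Probab. Theory Related Fields} 181, 2021.

\bibitem[DST]{DST} H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion.
Continuity of the phase transition for planar random-cluster and Potts models
with $1\le q\le4$. \emph{Comm. Math. Phys.} 349, 2017.

\bibitem[Gri]{Gri} G.~Grimmett.
\emph{The Random-Cluster Model}. Springer, 2006.

\bibitem[JSW]{JSW} J.~Junnila, E.~Saksman and C.~Webb.
Imaginary multiplicative chaos: moments, regularity and connections to the
Ising model. \emph{Ann. Appl. Probab.} 30, 2020.

\bibitem[OAI]{OAI} OpenAI.
Square-lattice FK interfaces and nested loops for $1\le q<4$.
Preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem[Smi]{Smi} S.~Smirnov.
Conformal invariance in random cluster models. I. Holomorphic fermions in the
Ising model. \emph{Ann. of Math.} 172, 2010.

\end{thebibliography}
\end{document}
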